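\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\Pda}{\mathcal P(d\alpha)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{First order phase transition and negative specific heat\\
for the mean field equations of 2D-turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions of maximal entropy, at fixed energy, of the stochastic and of the
deterministic mean field equation for point vortices with circulations distributed according to a
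probability measure $\calP$. For every $\calP$ with nonzero mean and every sufficiently elongated
convex domain, we prove that a first order phase transition occurs, and we locate it asymptotically.
At the transition a single droplet of the strongest vortices appears and absorbs two thirds of the
excess energy, while the inverse temperature drops by a factor of three. The transition energy
distinguishes the two models. For identical vortices we obtain the whole entropy curve on these
domains: it is strictly concave before the transition, has a corner there, and is strictly convex
afterwards. We also prove, with no non-degeneracy assumption, that the entropy of identical vortices
is strictly convex at high energies in every smooth domain where the canonical and microcanonical
ensembles are not equivalent.
\end{abstract}

\section{Introduction and statement of the main results}

Onsager~\cite{On} proposed to regard the large coherent vortices of two-dimensional turbulence as
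equilibria, at negative temperature, of a gas of point vortices. Suppose that the vortices move in a
bounded domain $\Om\subset\R^2$ and that their circulations are distributed according to a Borel
probability measure $\calP$ on $I=[-1,1]$. If the circulations are random variables taking part in
the thermal average, the theory leads to Neri's equation~\cite{Ne}
\begin{equation}\label{eq:N}
-\Delta u=\lambda\,\frac{\int_I\alpha e^{\alpha u}\,\Pda}{\iint_{I\times\Om}e^{\alpha u}\,\Pda dx}
\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om.
\end{equation}
If the proportion of vortices of each circulation is prescribed, it leads to the deterministic
equation of Onsager and of Sawada and Suzuki~\cite{SS}
\begin{equation}\label{eq:O}
-\Delta u=\lambda\int_I\frac{\alpha e^{\alpha u}}{\int_\Om e^{\alpha u}\,dx}\,\Pda
\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om.
\end{equation}
Here $-\lambda$ is the inverse temperature. For identical vortices, $\calP=\delta_1$, both become
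\begin{equation}\label{eq:standard}
-\Delta u=\lambda\,\frac{e^u}{\int_\Om e^u\,dx}\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om.
\end{equation}
After a rescaling and a change of sign, we may and do assume that $1\in\operatorname{supp}\calP$.

Ricciardi and Zecca~\cite{RZ} proved mass quantization for \eqref{eq:N} and constructed solutions
with $\lambda>8\pi$, under assumptions on $\calP$ which were later weakened in~\cite{DR}. They asked
to what extent \eqref{eq:N} and \eqref{eq:O} behave alike, with a view to a criterion for choosing
between the two models. See \cite{RT} for a comparison of radial solutions and \cite{ST} for recent
work on the critical parameter in the deterministic model.

In the supercritical range the free energy is unbounded and does not select a solution. The
selection is made by the microcanonical variational principle, which we now recall. Let $G$ be the
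Dirichlet Green's function of $\Om$, and set
\[
L=|\Om|,\qquad \av f=\frac1L\iint_{I\times\Om}f\,\Pda dx,\qquad Gf(x)=\int_\Om G(x,y)f(y)\,dy.
\]
A \emph{state} is a function $n(x,\alpha)\ge0$ normalized by
\[
\text{(N)}\quad\av n=1,\qquad\qquad\text{or}\qquad\qquad
\text{(O)}\quad\frac1L\int_\Om n(x,\alpha)\,dx=1\ \text{ for $\calP$-a.e. }\alpha,
\]
in the stochastic and in the deterministic model respectively. Its vorticity is
$\omega=L^{-1}\int_I\alpha n\,\Pda$ and its energy is $\calE(n)=\frac12\int_\Om\omega\,G\omega$.
We put $E_0=\calE(1)$ and define the \emph{entropy} by
\begin{equation}\label{eq:S}
S(E)=\sup\{-\av{n\log n}:\ n\text{ is a state},\ \calE(n)=E\},\qquad E\ge E_0.
\end{equation}
Maximizers exist. For $E>E_0$ each of them has a multiplier $\lambda>0$ such that
$u=\lambda G\omega$ solves \eqref{eq:N} or \eqref{eq:O}, and $S'(E)=-\lambda$ wherever $S$ is
differentiable (Proposition~\ref{prop:max}). A corner of $S$ is a first order phase transition, and
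convexity of $S$ means negative specific heat. For the relation between \eqref{eq:S} and the
$N$-vortex system, see \cite{CLMP,ES,KL}.

Let us recall what is known for $\calP=\delta_1$. A domain is of the \emph{second kind} if
\eqref{eq:standard} has a solution for $\lambda=8\pi$, and of the \emph{first kind} otherwise.
Caglioti, Lions, Marchioro and Pulvirenti~\cite{CLMP}, together with the uniqueness theorems of
\cite{Su,CCL,BL}, showed that in domains of the first kind $S$ is smooth and strictly concave and the
ensembles are equivalent. In domains of the second kind $S$ is not concave, and its shape has been
an open problem since \cite{CLMP}. Bartolucci and De Marchis~\cite{BD} studied the low energy states
of thin convex domains. Bartolucci~\cite{Ba} gave spectral conditions under which the maximizers form
a smooth branch parametrized by the energy, with $S$ first concave and then convex. Convexity at high
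energies was proved by Bartolucci, Jevnikar, Lee and Yang~\cite{BJLY} under non-degeneracy assumptions
on the Robin function. Benedetto, Caglioti and Nolasco~\cite{BCN} found first order transitions in
domains close to a union of disjoint discs. To our knowledge, it was not known whether a transition
can occur in a convex domain, and the shape of the entropy over the whole energy range was not known
for any convex domain of the second kind.

Our first result shows that convexity of the domain does not prevent a transition, whatever the
non-neutral distribution $\calP$ may be. Problem \eqref{eq:S} is invariant under dilations, so we
normalize convex domains to have inradius~$1$. The area $L$ is then comparable to the aspect ratio.
Let $T=G1$ be the torsion function, $\bar T=L^{-1}\int_\Om T$ and $\bar\alpha=\int_I\alpha\,\Pda$. Set
\begin{equation}\label{eq:Theta}
\Theta=\begin{cases}\bar\alpha\,(\alpha T-\bar\alpha\bar T)&\text{in case (N)},\\
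\bar\alpha\,\alpha\,(T-\bar T)&\text{in case (O)},\end{cases}
\qquad\sigma^2=\av{\Theta^2},\qquad
\ee_L=\Big(\frac{32\pi\sigma^4\log L}{3L}\Big)^{1/3}.
\end{equation}
If $\bar\alpha\ne0$, then $\sigma$ lies between two positive constants depending only on $\calP$
(Lemma~\ref{lem:convex}). In the next statement, $o(1)$ refers to $L\to\infty$ and is uniform in the
shape of $\Om$.

\begin{thm}[First order phase transition]\label{thm:transition}
Assume $\bar\alpha\neq0$ and consider either of the two models. There exists $L_0$ such that every
bounded convex domain of inradius $1$ and area $L\ge L_0$ has a transition energy
\[
E_*=E_0+\Big(\frac32+o(1)\Big)\frac{\ee_L}{L}
\]
with the following properties.
\begin{enumerate}
\item[(i)] For $E_0<E<E_*$ the maximizer is unique and satisfies $\|u\|_\infty=O(\ee_L)$.
On $[E_0,E_*]$ the entropy is real analytic and strictly concave.
\item[(ii)] At $E=E_*$ the limit of these maximizers, whose multiplier is
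$\lambda_-=(\frac32+o(1))L\ee_L/\sigma^2$, coexists with at least one other maximizer. Every other
maximizer has multiplier $\lambda_+=(\frac13+o(1))\lambda_-$, and $S$ has a corner:
\[
S'(E_*-0)=-\lambda_-<-\lambda_+\le\liminf_{E\downarrow E_*}\frac{S(E)-S(E_*)}{E-E_*}.
\]
\item[(iii)] Call \emph{condensed} these other maximizers and all maximizers with $E>E_*$. The
infimum of $\|u\|_\infty$ over the condensed maximizers tends to $+\infty$ as $L\to\infty$.
\item[(iv)] Consider condensed maximizers with $L\to\infty$ and
$L(E-E_0)/\ee_L\to a\in[\frac32,\infty)$. Let $z\ge1$ be the largest root of $2z(a-z^2)=1$. Then
\[
S(E)=-\Big(z+\frac1{8z^2}+o(1)\Big)\frac{\ee_L^2}{\sigma^2},\qquad
\lambda=\Big(\frac1{2z}+o(1)\Big)\frac{L\ee_L}{\sigma^2}.
\]
The droplet $\calD=\{(x,\alpha):n>L^{1/3}(\log L)^{-2}\}$ contains the fraction
$(8\pi+o(1))/\lambda$ of the vortices. Up to a proportion $o(1)$, its vortices lie in one disc of
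radius $o(1)$ and have $|\alpha|=1-o(1)$. Its energy $\calE(n\one_\calD)$ is the fraction
$z^2/a+o(1)$ of $E-E_0$. At the transition this fraction is $2/3+o(1)$.
\end{enumerate}
\end{thm}

The theorem gives a quantitative criterion of the kind sought in \cite{RZ}. The two models have the
same $E_0$, but
\[
\sigma^2_{\rm N}-\sigma^2_{\rm O}=\bar\alpha^2\,\bar T^2\int_I(\alpha-\bar\alpha)^2\,\Pda.
\]
Hence, unless $\calP$ is a Dirac mass, there is a range of energies in which \eqref{eq:O} predicts a
concentrated vortex and \eqref{eq:N} predicts an almost uniform vorticity. For long rectangles, the
ratio of the two values of $E_*-E_0$ tends to
$\big(6-5\bar\alpha^2/\int_I\alpha^2\,\Pda\big)^{2/3}$.

For identical vortices we can follow the entropy for all energies.

\begin{thm}[The entropy of elongated convex domains]\label{thm:shape}
Let $\calP=\delta_1$. If $L_0$ is sufficiently large, then in Theorem~\ref{thm:transition} the entropy
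is strictly convex on $[E_*,+\infty)$.
\end{thm}

Thus the concave--convex shape in \cite{Ba} is the correct one for these domains, but the two parts
meet at a corner, and the maximizers do not form a continuous branch. Our last result holds in
arbitrary smooth domains, simply connected or not.

\begin{thm}[Negative specific heat]\label{thm:negative}
Let $\calP=\delta_1$ and let $\Om$ be a smooth bounded domain of the second kind. Then there exists
$E_1$ such that $S$ is strictly convex on $[E_1,+\infty)$.
\end{thm}

The sign of the specific heat at high energy therefore characterizes the kind of the domain.
Our results do not cover the neutral case $\bar\alpha=0$, uniqueness of the condensed maximizers, or
intermediate energies in convex domains of moderate aspect ratio.

Theorem~\ref{thm:transition} comes from a competition between two ways of storing energy: a weak
modulation of the density over the whole domain, and a small dense droplet. In the limit this
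produces the one-dimensional variational problem found by Biskup, Chayes and Koteck\'y~\cite{BCK} for
droplet formation in the two-dimensional Ising model, where the fraction $2/3$ also appears.
Theorems~\ref{thm:shape} and~\ref{thm:negative} rest on a different observation. A solution of
\eqref{eq:standard} defines a metric of constant curvature, as in the classical isoperimetric
approach to this equation \cite{Ban,Su}. A large spherical cap in this metric provides an explicit
test function, which is accurate enough to replace the non-degeneracy theory of bubbling solutions.

Section~\ref{sec:max} contains the basic properties of maximizers, and
Section~\ref{sec:droplet} the proof of Theorem~\ref{thm:transition}. In Section~\ref{sec:stable} we
bound the stable solutions of \eqref{eq:standard}. Theorems~\ref{thm:shape} and~\ref{thm:negative}
are deduced from this bound in Section~\ref{sec:convexity}.

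\paragraph*{Notation}
The domain $\Om$ is always bounded, and either smooth or convex. We write
$d(x)=\operatorname{dist}(x,\partial\Om)$. The letters $c,C$ denote positive constants. For convex
domains of inradius $1$ they may depend on $\calP$ but not on $\Om$. We write $X\sim Y$ if $X/Y\to1$
and $X\asymp Y$ if $cY\le X\le CY$.

\section{Entropy maximizers}\label{sec:max}

It is convenient to change signs and scales. Let $h(s)=s\log s-s+1\ge0$ and set
\[
H(n)=\av{h(n)}=\av{n\log n},\qquad e(n)=L(\calE(n)-E_0),\qquad \calH(\ee)=-S(E_0+\ee/L).
\]
A maximizer in \eqref{eq:S} with $e(n)=\ee$ is called a \emph{maximizer at $\ee$}. With
$q=\int_I\alpha n\,\Pda$ and $p=q-\bar\alpha$, the normalization of $n$ gives
\begin{equation}\label{eq:split}
e(n)=\av{\Theta(n-1)}+W(n),\qquad W(n)=\frac1{2L}\int_\Om p\,Gp\ \ge0.
\end{equation}
For a bounded function $v$ on $\Om$ let $n[v]=e^{\alpha v}/Z$, where $Z=\av{e^{\alpha v}}$ in case (N)
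and $Z=L^{-1}\int_\Om e^{\alpha v}dx$ in case (O). We say that $n$ is a \emph{Gibbs state with
parameter} $\rho\ge0$ if
\[
n=n[u],\qquad u=\rho\,Gq\in L^\infty(\Om).
\]
This means that $u$ solves \eqref{eq:N} or \eqref{eq:O} with $\lambda=\rho L$. The following facts
are well known for $\calP=\delta_1$, see \cite{CLMP}.

\begin{prop}\label{prop:max}
Let $\ee>0$.
\begin{enumerate}
\item[(i)] We have $\calH(\ee)=\min\{H(n):e(n)\ge\ee\}$, and the states attaining this minimum are
exactly the maximizers at $\ee$.
\item[(ii)] Every maximizer at $\ee$ is a Gibbs state with some parameter $\rho>0$, and
\begin{equation}\label{eq:touch}
\calH(\ee')\le\calH(\ee)+\rho(\ee'-\ee)+o(|\ee'-\ee|)\qquad\text{as }\ee'\to\ee.
\end{equation}
\item[(iii)] $\calH$ is continuous on $(0,\infty)$. If $n_k$ is a maximizer at $\ee_k\to\ee$, then a
subsequence converges weakly in $L^1$ to a maximizer $n$ at $\ee$, and $W(n_k)\to W(n)$.
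\end{enumerate}
\end{prop}

\begin{proof}
Concentrating the vortices with $\alpha\ge1/2$ in a small disc produces states of finite entropy and
arbitrarily large energy. The sublevels of $H$ are weakly compact in $L^1$. On a sublevel, the
functions $q$ are equi-integrable, and the potentials $Gq$ are uniformly bounded by Young's
inequality. Since $G$ is compact on $L^1(\Om)$, it follows that $e$ and $W$ are weakly continuous on
sublevels. Hence the minimum in (i) is attained and is lower semicontinuous in $\ee$. A minimizer has
$e(n)=\ee$, for otherwise we could decrease $H$ by moving along the segment from $n$ to $1$. This
proves (i).

Let $n$ be a maximizer and $\psi=Gq$. Since $e$ is convex, every state $n'$ with
$\av{\alpha\psi n'}\ge\av{\alpha\psi n}$ satisfies $e(n')\ge\ee$. In particular
$\av{\alpha\psi}<\av{\alpha\psi n}$. The function $j(s)=\av{\alpha\psi\,n[s\psi]}$ is smooth, with
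$j'>0$ because $\psi$ is not constant. As $s\to+\infty$ it tends to the supremum $j_\infty$ of
$\av{\alpha\psi n'}$ over all states.

We claim that $\av{\alpha\psi n}<j_\infty$. Otherwise $q$ would vanish a.e.\ outside the two sets
where $\psi$ equals its essential supremum or infimum. Since $q\in L\log L$, we have
$\psi\in W^{2,1}_{\rm loc}(\Om)$, so $q=-\Delta\psi$ also vanishes a.e.\ on these level sets. Then
$\calE(n)=0$, which is false.

Consequently $j(\rho)=\av{\alpha\psi n}$ for some $\rho>0$. The state $n[\rho\psi]$ is admissible in
(i), and
\[
0\ge H(n)-H(n[\rho\psi])=\av{n\log(n/n[\rho\psi])}.
\]
Hence $n=n[\rho\psi]$. Along the curve $s\mapsto n[s\psi]$, the derivatives of $e$ and $H$ at
$s=\rho$ are $j'(\rho)>0$ and $\rho j'(\rho)$. This gives \eqref{eq:touch}, and therefore the upper
semicontinuity of $\calH$. Now (iii) follows from the compactness noted above.
\end{proof}

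We shall also need some estimates for $G$. Comparison with the Green's function of a supporting
half-plane, or of the complement of an exterior disc, gives
\begin{equation}\label{eq:Gupper}
G(x,y)\le\frac1{2\pi}\log\Big(1+\frac{C\,d(x)}{|x-y|}\Big).
\end{equation}
Here $C=2$ if $\Om$ is convex, and $C=C(\Om)$ if $\Om$ is smooth.

\begin{lem}\label{lem:convex}
Let $\Om$ be convex with inradius $1$, and let $B_1(x_*)\subset\Om$.
\begin{enumerate}
\item[(i)] $G$ has norm at most $9/8$ on $L^1$, $L^2$ and $L^\infty$, and
$\|Gf\|_\infty\le C\|f\|_2$.
\item[(ii)] $G(x,y)\le\frac1{2\pi}\log^+\frac1{|x-y|}+C$ in $\Om\times\Om$, and
$G(x,y)\ge\frac1{2\pi}\log\frac1{|x-y|}-C$ for $x,y\in B_{1/2}(x_*)$.
\item[(iii)] $|\{T\ge1/16\}|\ge L/4$ and $|\{T\le1/32\}|\ge L/144$.
\end{enumerate}
In particular, if $\bar\alpha\ne0$, then $\sigma\asymp1$ in both models.
\end{lem}

\begin{proof}
A planar convex set of inradius $1$ lies in a strip of width $3$. Hence $T\le9/8$, which gives the
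first part of (i). Part (ii) follows from \eqref{eq:Gupper} and from comparison with $B_1(x_*)$. The
upper bound in (ii) and $T\le9/8$ imply $\int_\Om G(x,y)^2dy\le C$, and this completes (i).

The set $\frac12(x_*+\Om)$ has area $L/4$. On it $d\ge1/2$, and so $T\ge1/16$. Next, let $s$ denote
the distance from a supporting line of $\Om$. The barrier $\frac32s-\frac12s^2$ on
$\Om\cap\{s<3/2\}$ shows that $T\le\frac32d$. The chords of $\Om$ perpendicular to the strip have
length at most $3$. Taking the initial $1/144$ of each chord, we obtain a set of area $L/144$ on which
$d\le1/48$. This proves (iii).
\end{proof}

\section{Droplet formation and proof of Theorem~\ref{thm:transition}}\label{sec:droplet}

In this section $\bar\alpha\ne0$, $\Om$ is convex with inradius $1$, and $L$ is large. Convexity is
used only through Lemma~\ref{lem:convex}. In statements about sequences of domains with
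$L\to\infty$ we omit the index. Set
\[
\Lambda=\tfrac13\log L,\qquad K=L\ee_L^2/\sigma^2,\qquad A=L^{1/3}(\log L)^{-2}.
\]
Then $K\asymp L^{1/3}\Lambda^{2/3}$, and
\begin{equation}\label{eq:scales}
K^2=32\pi\Lambda L\ee_L,\qquad K\ee_L=32\pi\sigma^2\Lambda,\qquad A=o(K/\Lambda),\qquad
\log A\sim\Lambda.
\end{equation}

We first describe the branch of small solutions. The map
$u\mapsto G\int_I\alpha\,n[u]\,\Pda$ is holomorphic on the ball of radius $1/2$ in the complex space
$L^\infty(\Om)$, and is bounded there independently of $\Om$. By the contraction principle there is
$c_1>0$ such that, for complex $|\rho|\le2c_1$, the equation $u=\rho\,G\int_I\alpha\,n[u]\,\Pda$ has
exactly one solution $u_\rho$ with $\|u_\rho\|_\infty\le1/4$. It is holomorphic in $\rho$, and
\[
u_\rho=\rho\bar\alpha T+O(\rho^2),\qquad n[u_\rho]=1+\rho\Theta+O(\rho^2)
\]
uniformly. By \eqref{eq:split} and Cauchy's estimates,
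$\frac d{d\rho}e(n[u_\rho])=\sigma^2+O(\rho)$. Decreasing $c_1$, we may assume that this derivative
is at least $\sigma^2/2$ on $[0,c_1]$.

The states $n[u_\rho]$, $0\le\rho\le c_1$, will be called \emph{diffuse}. Thus a Gibbs state is
diffuse if and only if $\rho\le c_1$ and $\|u\|_\infty\le1/4$. Diffuse states are parametrized by
$\ee=e(n)$, which ranges in an interval $[0,\ee_d]$ with $\ee_d\asymp1$. Let $\calH_d(\ee)$ be the
corresponding value of $H$. Along the branch $dH=\rho\,de$. Therefore $\calH_d$ is analytic and
strictly convex, and
\begin{equation}\label{eq:diffuse}
\calH_d'(\ee)=\rho=\frac{\ee}{\sigma^2}+O(\ee^2),\qquad
\calH(\ee)\le\calH_d(\ee)\asymp\ee^2,\qquad W(n[u_\rho])=O(\ee^2).
\end{equation}

The limiting variational problem is the minimization over $z\ge0$ of
\[
f_a(z)=\tfrac12(a-z^2)^2+z,\qquad a\ge0.
\]
Its minimizers can be read from the identity
\begin{equation}\label{eq:fa}
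f_a(z)-f_a(0)=\tfrac12z(z-1)^2(z+2)+(\tfrac32-a)z^2.
\end{equation}
For $a<3/2$ the only minimizer is $0$. For $a=3/2$ the minimizers are $0$ and $1$. For $a>3/2$ the only
minimizer is the largest root of $2z(a-z^2)=1$, and it is greater than $1$.

\begin{prop}\label{prop:asymptotics}
Let $L\to\infty$ and let $n$ be a maximizer at $\ee$, where $\ee/\ee_L\to a\in[0,\infty)$. Along a
subsequence there is a minimizer $z$ of $f_a$ such that
\[
H(n)=(f_a(z)+o(1))\,\ee_L^2/\sigma^2,\qquad W(n)=(z^2+o(1))\,\ee_L.
\]
If $z=0$, then $n$ is diffuse for large $L$. If $z>0$, then $\rho\sim\ee_L/(2z\sigma^2)$, and the
droplet $\calD=\{n>A\}$ has the properties listed in Theorem~\ref{thm:transition}(iv).
\end{prop}

The proof requires three lemmas. The first one bounds $\calH$ from above.

\begin{lem}[Test states]\label{lem:test}
If $L\to\infty$ and $\ee/\ee_L\to a\in[0,\infty)$, then
$\limsup\sigma^2\calH(\ee)/\ee_L^2\le\min f_a$. Moreover, for every $M>0$ and all large $L$,
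\begin{equation}\label{eq:crude}
\calH(\ee)\le C\sqrt{\ee\,\ee_L^3}\qquad\text{for }\ee_L\le\ee\le M.
\end{equation}
\end{lem}

\begin{proof}
Fix $\gamma\in(0,1/2]$ and let $J=[1-\gamma,1]$, so that $\calP(J)>0$. Given $t\ge0$ and $m>0$ with
$t\to0$, $m\to\infty$ and $m/L\to0$, let $B$ be the disc of center $x_*$ and radius $m^{-1/2}$, and
define
\[
n=1+t\Theta+\frac{m\,\one_J(\alpha)}{\calP(J)}\Big(\frac{\one_B(x)}{|B|}-\frac1L\Big).
\]
For large $L$ this is a state. On $B\times J$ we have $n\le C_\gamma m^2$, and elsewhere
$n-1=t\Theta+O(m/L)$. Hence
\[
H(n)\le(1+o(1))\Big(\frac{t^2\sigma^2}2+\frac{2m\log m}L\Big).
\]
The function $p$ is the sum of a uniformly bounded function and of $\alpha_Jm\one_B/|B|$, where
$\alpha_J\ge1-\gamma$ is the mean of $\alpha$ on $J$. On $B\times B$ we have
$G\ge\frac1{4\pi}\log m-C$. Therefore \eqref{eq:split} gives
\[
e(n)\ge t\sigma^2+(1-\gamma)^2\,\frac{m^2(\log m-C_\gamma)}{8\pi L}.
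\]
Let $z$ minimize $f_a$. Take $m=zK/(2\Lambda)$, omitting the droplet term if $z=0$, and
$t=\tau\ee_L/\sigma^2$ with $\tau=a-(1-\gamma)^2z^2+\gamma$. By \eqref{eq:scales}, we have
$e(n)\ge\ee$ for large $L$ and $H(n)\le(\tau^2/2+z+o(1))\ee_L^2/\sigma^2$. The first claim follows
from Proposition~\ref{prop:max}(i) on letting $\gamma\to0$.

For \eqref{eq:crude} take $\gamma=1/2$, $t=0$ and $m=C'(L\ee/\log L)^{1/2}$ with $C'$ a large
constant, and note that $\log m\asymp\log L$.
\end{proof}

The next lemma is the matching lower bound. We say that functions tend to zero \emph{in measure} if
this holds with respect to the probability measures $L^{-1}\Pda dx$. We shall use the elementary
inequalities
\begin{equation}\label{eq:h}
(s-1)^2\le2\max\{s,1\}\,h(s),\qquad h(s)\ge c\min\{1,(\log s)^2\},
\end{equation}
and Pinsker's inequality $\av{|n-1|}^2\le2H(n)$.

\begin{lem}[Entropy--energy inequality]\label{lem:lower}
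Let $L\to\infty$, let $n$ be states with $H(n)=O(\ee_L^2)$, and let $\calD=\{n>A\}$. Pass to a
subsequence along which
\[
\frac{\sigma^2\av{h(n)\one_{\calD^c}}}{\ee_L^2}\to y,\qquad
\frac{\sigma^2\av{h(n)\one_{\calD}}}{\ee_L^2}\to z,\qquad
\frac{\av{\Theta(n-1)}}{\ee_L}\to\ell,\qquad\frac{W(n)}{\ee_L}\to w.
\]
\begin{enumerate}
\item[(i)] We have $\ell\le\sqrt{2y}$. If $\ell=\sqrt{2y}>0$ and $t=\ell\ee_L/\sigma^2$, then
$t^{-1}\log n-\Theta\to0$ in measure.
\item[(ii)] We have $w\le z^2$ and $\|Gp\|_\infty\le(z+o(1))K$.
\item[(iii)] Let $w=z^2>0$ and $m=L\av{n\one_\calD}$. Then $m\sim zK/(2\Lambda)$ and
$\calE(n\one_\calD)\sim z^2\ee_L/L$. Moreover, there is a disc $B$ of radius $2/\Lambda$ such that
$L\av{|\alpha|n\one_\calD\one_B}\sim m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=L\av{n\one_\calD}$ and $\kappa=L\av{n\log(n/A)\one_\calD}$. Then
\begin{equation}\label{eq:budget}
\kappa+m(\log A-1)\le L\av{h(n)\one_\calD}=(z+o(1))K.
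\end{equation}
In particular $m=O(K/\Lambda)$. Hence $\av{n\one_\calD}=o(\ee_L^2)$, and $\calD$ does not contribute
to $\ell$.

\emph{Proof of (i).} For real $s$ we have the identity
\[
e^sh(ne^{-s})=h(n)+(e^s-1-s)-s(n-1).
\]
We take $s=t\Theta$ with $t=\tau\ee_L/\sigma^2$, $\tau>0$, and integrate over $\calD^c$. This gives
\[
0\le\av{e^{t\Theta}h(ne^{-t\Theta})\one_{\calD^c}}
\le\Big(y+\frac{\tau^2}2-\tau\ell+o(1)\Big)\frac{\ee_L^2}{\sigma^2}.
\]
Since $\tau$ is arbitrary, $\ell\le\sqrt{2y}$. If $\ell=\sqrt{2y}>0$ and $\tau=\ell$, the right hand
side is $o(t^2)$, and the convergence in measure follows from \eqref{eq:h}.

\emph{Proof of (ii).} We write $p=p_1+p_2$, where
\[
p_1=\int_I\alpha(n\one_{\calD^c}-1)\,\Pda,\qquad p_2=\int_I\alpha n\one_\calD\,\Pda.
\]
By \eqref{eq:h}, $(n\one_{\calD^c}-1)^2\le2Ah(n)$ everywhere. Thus $\|p_1\|_2^2\le CAK$, and
Lemma~\ref{lem:convex}(i) gives
\begin{equation}\label{eq:p1}
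\int_\Om p_1Gp_1=o(K^2/\Lambda),\qquad\|Gp_1\|_\infty=o(K).
\end{equation}
To estimate $Gp_2$, let $\kappa(x)\le\kappa$ be the part of the integral defining $\kappa$ which comes
from the points $(x',\alpha)\in\calD$ with $|x'-x|<1/\Lambda$. Young's inequality
$s\,r\le s\log s+e^r$, with $s=n/A$ and $r=2(1-1/\Lambda)\log\frac1{|x-x'|}$, yields at these points
\[
\frac{n}{2\pi}\log\frac1{|x-x'|}\le
\frac{n\log(n/A)+A\,|x-x'|^{-2+2/\Lambda}}{4\pi(1-1/\Lambda)}.
\]
The integral of $|x-x'|^{-2+2/\Lambda}$ over the unit disc centered at $x$ is $\pi\Lambda$. For
$|x-x'|\ge1/\Lambda$ we have $G\le C\log\Lambda$. Therefore, uniformly in $x$,
\[
|Gp_2(x)|\le\frac{\kappa(x)+\pi A\Lambda}{4\pi(1-1/\Lambda)}+Cm\log\Lambda
=\frac{\kappa(x)}{4\pi}+o(K).
\]
With \eqref{eq:budget} and \eqref{eq:p1}, this proves the bound on $Gp$. Since $\|p_2\|_1\le m$, it
also gives
\begin{equation}\label{eq:chain}
\begin{split}
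\frac12\int_\Om p_2Gp_2&\le\frac1{8\pi}\int_\Om|p_2(x)|\,\kappa(x)\,dx+o(K^2/\Lambda)\\
&\le\frac{m\kappa}{8\pi}+o(K^2/\Lambda)
\le\frac{(z^2+o(1))K^2}{32\pi\Lambda}=(z^2+o(1))L\ee_L.
\end{split}
\end{equation}
The last inequality follows from \eqref{eq:budget} and the inequality between the arithmetic and
geometric means. By \eqref{eq:p1} and the Schwarz inequality for the positive operator $G$,
\[
LW(n)=\frac12\int_\Om p_2Gp_2+o(L\ee_L).
\]
Hence $w\le z^2$.

\emph{Proof of (iii).} If $w=z^2>0$, all the inequalities in \eqref{eq:chain} are asymptotic
equalities. The last one forces $\kappa\sim m\Lambda\sim zK/2$. The second one forces
$\int_X|p_2|\sim m$, where $X=\{x:\kappa(x)>\kappa/2\}$. Discs of radius $1/\Lambda$ centered at two
points of $X$ must intersect, so $X$ has diameter at most $2/\Lambda$. Finally,
$\calE(n\one_\calD)=\frac1{2L^2}\int_\Om p_2Gp_2\sim z^2\ee_L/L$.
\end{proof}

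The third lemma recovers the temperature from the density in the bulk of the domain.

\begin{lem}\label{lem:rho}
There is $c_0>0$ such that every Gibbs state with $H(n)\le c_0$ satisfies $\rho\le C\sqrt{H(n)}$.
Moreover, if $H(n)\to0$ along a sequence of Gibbs states, and $t^{-1}\log n-\Theta\to0$ in measure for
some numbers $t>0$, then $\rho\sim t$.
\end{lem}

\begin{proof}
In both models, a Gibbs state satisfies
\begin{equation}\label{eq:pair}
\log n(x,\alpha)-\log n(x',\alpha)
=\rho\alpha\big[\bar\alpha(T(x)-T(x'))+Gp(x)-Gp(x')\big].
\end{equation}
By Lemma~\ref{lem:convex}(iii), the triples $(x,x',\alpha)$ with $\alpha\ge1/2$ and
$T(x)-T(x')\ge1/32$ have probability at least $c$ with respect to $L^{-2}dx\,dx'\,\Pda$. Pinsker's
inequality and Lemma~\ref{lem:convex}(i) give $L^{-1}\|Gp\|_1\le C\sqrt H$. By \eqref{eq:h} and
Chebyshev's inequality, if $H$ is small we can choose such a triple so that $|Gp|$ and $|\log n|$ are
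at most $C\sqrt H$ at both $x$ and $x'$. Then \eqref{eq:pair} gives $\rho\le C\sqrt H$.

For the second statement, choose the triple so that $Gp$ and $t^{-1}\log n-\Theta$ are $o(1)$ at both
points. Since $\Theta(x,\alpha)-\Theta(x',\alpha)=\bar\alpha\alpha(T(x)-T(x'))$, we obtain
$\rho\sim t$ from \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotics}]
By Lemma~\ref{lem:test} we can apply Lemma~\ref{lem:lower}, and we find
\[
y+z\le\min f_a,\qquad a=\ell+w\le\sqrt{2y}+z^2.
\]
We have $z\le\min f_a\le f_a(\sqrt a)=\sqrt a$. Hence $y\ge\frac12(a-z^2)^2$, and so
$y+z\ge f_a(z)$. It follows that $z$ minimizes $f_a$ and that
\[
\ell=\sqrt{2y}=a-z^2,\qquad w=z^2.
\]
This gives the asymptotics of $H(n)$ and $W(n)$.

Suppose that $z=0$. Lemma~\ref{lem:rho} gives $\rho=O(\ee_L)$. By Lemma~\ref{lem:lower}(ii) and
\eqref{eq:scales},
\[
\|u\|_\infty\le\rho\,(C+\|Gp\|_\infty)=o(K\ee_L)=o(\log L).
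\]
Thus $n\le e^{2\|u\|_\infty}\le L^{o(1)}$. Returning to $u=\rho\,Gq$, we obtain
$\|u\|_\infty\le C\rho L^{o(1)}\to0$. Hence $n$ is diffuse for large $L$.

Suppose that $z>0$. Then $\ell=1/(2z)$, and Lemmas~\ref{lem:lower}(i) and~\ref{lem:rho} give
$\rho\sim\ee_L/(2z\sigma^2)$. By Lemma~\ref{lem:lower}(iii) and \eqref{eq:scales},
\[
\lambda\av{n\one_\calD}=\rho m\sim\frac{\ee_L}{2z\sigma^2}\cdot\frac{zK}{2\Lambda}=8\pi.
\]
The remaining properties of $\calD$ are contained in Lemma~\ref{lem:lower}(iii).
\end{proof}

It remains to pass from these asymptotics to an exact corner for each fixed large $L$.

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
By \eqref{eq:crude} and \eqref{eq:diffuse}, we can fix a constant $b\ge2$ such that
$\calH<\calH_d$ on $[b\ee_L,\ee_d]$ for all large $L$. Thus no maximizer with $\ee\ge b\ee_L$ is
diffuse. Let $\Sigma$ be the set of those $\ee\in(0,b\ee_L]$ at which some maximizer is not diffuse.
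By Proposition~\ref{prop:asymptotics} and \eqref{eq:fa}, every such maximizer satisfies
\begin{equation}\label{eq:nondiffuse}
\ee\ge(\tfrac32-o(1))\ee_L,\qquad W(n)\ge(1-o(1))\ee_L,\qquad
\rho\le(\tfrac12+o(1))\frac{\ee_L}{\sigma^2},
\end{equation}
uniformly as $L\to\infty$. On the other hand, $\min f_a<a^2/2$ for $a>3/2$. By Lemma~\ref{lem:test},
$a\ee_L\in\Sigma$ for each fixed $a\in(3/2,b]$ and large $L$. Therefore
\[
\ee_*:=\inf\Sigma=(\tfrac32+o(1))\ee_L.
\]
We set $E_*=E_0+\ee_*/L$. For $\ee<\ee_*$ the only maximizer is the diffuse state, and (i) follows.

\emph{Claim A. At $\ee_*$ there are both a diffuse and a non-diffuse maximizer.}

Fix $L$ large. By continuity $\calH(\ee_*)=\calH_d(\ee_*)$, so the diffuse state is a maximizer. Take
non-diffuse maximizers at $\ee_k\to\ee_*$. By Proposition~\ref{prop:max}(iii) and
\eqref{eq:nondiffuse}, a subsequence converges to a maximizer with $W\ge\ee_L/2$. By
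\eqref{eq:diffuse}, this maximizer is not diffuse.

\emph{Claim B. No maximizer with $\ee>\ee_*$ is diffuse.}

Let $g=\calH_d-\calH\ge0$. If $\ee\in\Sigma$, then \eqref{eq:diffuse} and \eqref{eq:nondiffuse} show
that $\calH_d'(\ee)>\rho$, where $\rho$ is the parameter of a non-diffuse maximizer. By
\eqref{eq:touch}, $g$ takes values greater than $g(\ee)$ immediately to the right of $\ee$. Now let
$\ee_*<\ee'\le b\ee_L$. Since $\ee_*\in\Sigma$, the maximum of $g$ on $[\ee_*,\ee']$ is positive. It
is therefore attained at a point of $\Sigma$, and this point can only be $\ee'$. So $g(\ee')>0$, and
the claim is proved.

Thus the condensed maximizers are exactly the non-diffuse ones. Part (iv) follows from
Proposition~\ref{prop:asymptotics}. Part (ii) follows from Claim~A, from \eqref{eq:diffuse}, from (iv)
with $a=3/2$ and $z=1$, and from \eqref{eq:touch}.

To prove (iii), fix $M$ and consider maximizers with $\|u\|_\infty\le M$ and $L\to\infty$. In the rest
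of the proof the constants depend on $M$. We have $n\le e^{2M}$, so \eqref{eq:split} and \eqref{eq:h}
give $\ee\le C$ and $\ee\le C\sqrt{\calH(\ee)}$. If $\ee\ge\ee_L$, then \eqref{eq:crude} yields
$\ee^2\le C\sqrt{\ee\,\ee_L^3}$. In any case $\ee=O(\ee_L)$, and so $H(n)=O(\ee_L^2)$. By
Lemma~\ref{lem:rho}, $\rho\to0$ and $\|u\|_\infty\le C\rho\to0$. Hence these maximizers are diffuse
for large $L$.
\end{proof}

\section{A uniform bound for stable solutions}\label{sec:stable}

From now on $\calP=\delta_1$. We write \eqref{eq:standard} as
\[
-\Delta u=V,\qquad V=\mu e^u,\qquad\int_\Om V=\lambda,
\]
and we note that $u>0$ and $V\ge\mu$ in $\Om$. A solution is called \emph{stable} if the second
variation of the canonical free energy is non-negative, that is, if
\begin{equation}\label{eq:stable}
\int_\Om|\nabla\phi|^2\ge\int_\Om V\phi^2-\frac1\lambda\Big(\int_\Om V\phi\Big)^2
\qquad\text{for all }\phi\in H^1_0(\Om).
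\end{equation}
In a disc all solutions are stable, and they form an unbounded family. We show that this cannot
happen in the domains which concern us.

\begin{prop}\label{prop:bounded}
\begin{enumerate}
\item[(i)] There exist $M$ and $L_1$ such that $\|u\|_\infty\le M$ for every stable solution in every
convex domain of inradius $1$ and area $L\ge L_1$.
\item[(ii)] In a smooth domain of the second kind, the stable solutions are uniformly bounded.
\end{enumerate}
\end{prop}

We shall use the following three published results.
\begin{itemize}
\item (Farina~\cite{Fa}.) If $v\in C^2(\R^2)$ solves $-\Delta v=8e^v$ and
$\int|\nabla\phi|^2\ge\int8e^v\phi^2$ for all test functions supported outside some compact set, then
$v=-2\log(1+|y|^2)$ up to a translation and a dilation.
\item (Nagasaki--Suzuki~\cite{NS}, see also \cite{MW}.) In a smooth domain, let $u_k$ be solutions of
\eqref{eq:standard} with $\lambda_k\to8\pi$ and $\max u_k\to\infty$. Along a subsequence, they blow
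up at a single point $x_0\in\Om$, and $u_k\to8\pi G(\cdot,x_0)$ smoothly on compact subsets of
$\overline\Om\setminus\{x_0\}$.
\item (Suzuki~\cite{Su}, Chang--Chen--Lin~\cite{CCL}, Bartolucci--Lin~\cite{BL}.) In a smooth domain,
for $0<\lambda\le8\pi$, problem \eqref{eq:standard} has at most one solution, and its linearization at
a solution is invertible.
\end{itemize}

Identify $\R^2$ with $\mathbb C$. By Liouville's formula, in every disc contained in $\Om$ we have
\begin{equation}\label{eq:Liouville}
V=\frac{8|f'|^2}{(1+|f|^2)^2}
\end{equation}
for a locally univalent meromorphic function $f$, determined up to rotations of the Riemann sphere.
Its Schwarzian derivative is the holomorphic function $Q=u_{zz}-\frac12u_z^2$.

\begin{lem}[Spherical caps]\label{lem:cap}
Let $u$ be stable. Suppose that $f$ maps an open set $D\Subset\Om$ conformally onto the disc
$\{|\zeta|<R\}$, where $R>1$. Then
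\[
\frac{8\pi R^2}{1+R^2}=\int_DV\ \le\ \lambda\ \le\ \frac{8\pi R^4}{R^4-1}.
\]
\end{lem}

\begin{proof}
Let $s=|f|^2/(1+|f|^2)$ and $t=R^2/(1+R^2)$. The function $s$ pushes the measure $V\,dx$ on $D$
forward to $8\pi\,ds$ on $(0,t)$, and $|\nabla s|^2=\frac12s(1-s)V$. Hence $\int_DV=8\pi t$. Let
$\phi=t-s$ in $D$ and $\phi=0$ elsewhere. Then $\phi\in H_0^1(\Om)$ and
\[
\int_\Om|\nabla\phi|^2=2\pi t^2-\frac{4\pi}3t^3,\qquad
\int_\Om V\phi^2=\frac{8\pi}3t^3,\qquad\int_\Om V\phi=4\pi t^2.
\]
So \eqref{eq:stable} reads $\lambda(2t-1)\le8\pi t^2$, which is the asserted upper bound.
\end{proof}

The point of the lemma is that the upper bound exceeds $8\pi$ only by $O(R^{-4})$, whereas the mass
missing from the cap is of order $R^{-2}$.

\begin{lem}\label{lem:blowup}
Let $u_k$ be stable solutions with $\max u_k\to\infty$, either in a fixed smooth domain or in convex
domains of inradius $1$. Let $x_k$ be a maximum point of $u_k$, let $d_k=d(x_k)$, and define $r_k$ by
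$V_k(x_k)=8/r_k^2$. Then $r_k/d_k\to0$, and along a subsequence
\begin{equation}\label{eq:blowup}
\lambda_k\le8\pi+C\Big(\frac{r_k}{d_k}\Big)^4,\qquad
\int_{B_{d_k/2}(x_k)}V_k\ge8\pi-C\Big(\frac{r_k}{d_k}\Big)^2,\qquad
\mu_k\ge\frac{c\,r_k^2}{d_k^4}.
\end{equation}
\end{lem}

\begin{proof}
We omit the index $k$, write $d=d_k$, and place the maximum point at the origin.

\emph{Step 1: $r/d\to0$.} The set $B_{2d}\setminus\Om$ contains a disc of radius $cd$. So
$\partial\Om$ has harmonic measure at least $c$ in $\Om\cap B_{2d}$, as seen from the origin. Since
$V\le V(0)$, the maximum principle gives
\[
u(0)\le(1-c)\,u(0)+d^2V(0).
\]
Hence $d^2V(0)\ge c\,u(0)\to\infty$.

\emph{Step 2: all the mass lies in one bubble.} The functions $v(y)=u(ry)-u(0)\le0$ solve
$-\Delta v=8e^v$ in $B_{d/r}$. By Harnack's inequality, a subsequence converges in $C^2_{\rm loc}$ to
an entire solution. By \eqref{eq:stable}, the form $\int|\nabla\phi|^2-\int V\phi^2$ is non-negative
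on a hyperplane. So it cannot be negative on two functions with disjoint supports, and the same holds
for the limiting form. The limit is therefore stable outside a compact set, and by Farina's theorem it
equals $-2\log(1+|y|^2)$.

Normalize $f$ on $B_d$ by $f(0)=0$ and $f'(0)=1/r$. Since $\nabla u(0)=0$, we have $f''(0)=0$. Thus
\begin{equation}\label{eq:ode}
rf=\frac{g_1}{g_2},\qquad rf'=\frac1{g_2^2},\qquad g_j''+\tfrac12Q\,g_j=0,
\end{equation}
with initial data $(g_1,g_1')=(0,1)$ and $(g_2,g_2')=(1,0)$ at the origin. The limiting bubble has
zero Schwarzian derivative, so $r^2Q(ry)\to0$ and $f(ry)\to y$ locally uniformly. Hence, for each
fixed $R>1$, Lemma~\ref{lem:cap} applies for large $k$ with a set $D\subset B_{2Rr}$. It follows that
$\lambda\to8\pi$ and that
\begin{equation}\label{eq:smallmass}
\int_{\Om\setminus B_{\delta d}}V\to0\qquad\text{for every }\delta>0.
\end{equation}

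\emph{Step 3: estimates at distance $d$.} Fix $\delta\in(0,1/2)$ and let
$\mathcal A=B_{3d/4}\setminus B_{\delta d}$. By \eqref{eq:Gupper}, for $x\in\mathcal A$,
\[
0\le u(x)\le C_\delta+\frac1{2\pi}\int_{\Om\setminus B_{\delta d/2}}
\log^+\!\frac{2d}{|x-y|}\,V(y)\,dy.
\]
By \eqref{eq:smallmass} and Jensen's inequality, as in \cite{BM}, the mean of $e^{2u}$ over
$\mathcal A$ is bounded. Moreover $\pi d^2\mu\le\lambda\le C$. So the function $u(d\,\cdot)$ and its
Laplacian are bounded in $L^2(B_{3/4}\setminus B_\delta)$. By interior estimates and bootstrap,
$u(d\,\cdot)$ is bounded in $C^2$ on compact subsets of $B_{3/4}\setminus\{0\}$.

In particular $|Q|\le C/d^2$ on $\partial B_{d/2}$, and hence in $B_{d/2}$, since $Q$ is holomorphic.
By \eqref{eq:ode}, there is a fixed $\delta\in(0,1/2)$ such that $|rf'-1|\le1/4$ on
$\overline{B_{\delta d}}$. Thus $f$ is univalent on this disc, and Lemma~\ref{lem:cap} applies with
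$R=\delta d/(2r)$ and $D\subset B_{\delta d}$. This gives the first two inequalities in
\eqref{eq:blowup}. On $\partial B_{\delta d}$ we have $V\ge cr^2/d^4$ by \eqref{eq:Liouville}, and
$u\le C$. The third inequality follows from $\mu=Ve^{-u}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
(i) Otherwise there are stable solutions $u_k$ in convex domains with $L_k\to\infty$ and
$\max u_k\to\infty$. Let $\theta_k=(r_k/d_k)^2\to0$. Since $d_k\le1$, we have $\mu_k\ge c\theta_k$.
Using $V_k\ge\mu_k$ outside $B_{d_k/2}(x_k)$, we obtain from \eqref{eq:blowup}
\[
8\pi-C\theta_k+c\,\theta_k(L_k-1)\le\lambda_k\le8\pi+C\theta_k^2.
\]
This is impossible for large $k$.

(ii) Let $u^*$ be the solution with $\lambda=8\pi$. Since it is non-degenerate, the implicit function
theorem provides a solution bounded by $\|u^*\|_\infty+1$ for every $\lambda'$ sufficiently close to
$8\pi$, in every domain sufficiently close to $\Om$ in the $C^3$ sense.

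Suppose that $u_k$ are stable solutions with $\max u_k\to\infty$. By Lemma~\ref{lem:blowup}, along a
subsequence $\lambda_k\to8\pi$. So $u_k\to8\pi G(\cdot,x_0)$ away from an interior point $x_0$, and
$d_k\ge c$. By Hopf's lemma, for a fixed small $s>0$ and all large $k$, the set $\Om_k=\{u_k>s\}$ is a
smooth domain in the above neighborhood of $\Om$, and $|\Om\setminus\Om_k|\ge c(s)>0$.

The function $u_k-s$ solves \eqref{eq:standard} in $\Om_k$ with parameter
$\lambda_k'=\int_{\Om_k}V_k\to8\pi$. By \eqref{eq:blowup},
\[
\lambda_k'\le\lambda_k-\mu_k|\Om\setminus\Om_k|\le8\pi+Cr_k^4-c'(s)\,r_k^2<8\pi
\]
for large $k$. By the uniqueness theorem in $\Om_k$, the function $u_k-s$ is the solution given by the
implicit function theorem. This contradicts $\max u_k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape} and Theorem~\ref{thm:negative}}\label{sec:convexity}

Both theorems follow from Proposition~\ref{prop:bounded} and the next lemma. The lemma requires
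neither uniqueness of the maximizers nor differentiability of the entropy.

\begin{lem}\label{lem:convexS}
Let $E_1>E_0$. Suppose that for every $E>E_1$ there is a maximizer whose solution $u$ is not stable.
Then $S$ is strictly convex on $[E_1,+\infty)$.
\end{lem}

\begin{proof}
Let $n$ be such a maximizer, at $\ee=L(E-E_0)$, so that $V=\rho n$. Choose
$\phi\in C_c^\infty(\Om)$ violating \eqref{eq:stable}, and set
\[
\xi=n(\phi-\av{n\phi}),\qquad\nu=\av{\xi^2/n}=\av{\xi\phi}.
\]
Then $\av\xi=0$ and $\int_\Om|\nabla\phi|^2<\lambda\nu$. By the Schwarz inequality,
\[
\frac\rho L\int_\Om\xi\,G\xi\ge\frac\rho L\cdot\frac{(L\nu)^2}{\int_\Om|\nabla\phi|^2}>\nu=\av{\xi^2/n}.
\]
This strict inequality is preserved if we add to $\xi$ a small multiple of $n(u-\av{nu})$. So we may
assume in addition that $\av{\xi u}\ne0$.

Since $n$ is bounded between positive constants, $n+s\xi$ is a state for small $|s|$. At $s=0$, the
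function $(H-\rho e)(n+s\xi)$ has zero first derivative, because $n$ is a Gibbs state. Its second
derivative is negative by the inequality above. The derivative of $e(n+s\xi)$ at $s=0$ is
$\av{\xi u}/\rho\neq0$. Using the energy as a parameter along this curve, we obtain
\begin{equation}\label{eq:support}
S(E')\ge S(E)-\lambda(E'-E)+c\,(E'-E)^2
\end{equation}
for $E'$ near $E$, with some $c>0$ depending on $n$.

If $S$ were not strictly convex on $[E_1,+\infty)$, then the difference between the continuous
function $S$ and one of its chords would attain its maximum at an interior point $E>E_1$. This
contradicts \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $M$ and $L_1$ be given by Proposition~\ref{prop:bounded}(i). By
Theorem~\ref{thm:transition}(iii), we can choose $L_0\ge L_1$ so that every maximizer with $E>E_*$
satisfies $\|u\|_\infty>M$. Such a solution is not stable, and Lemma~\ref{lem:convexS} applies with
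$E_1=E_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Proposition~\ref{prop:bounded}(ii), the stable solutions satisfy $0\le u\le M$ for some
$M=M(\Om)$. The corresponding states satisfy $n\le e^M$, so their energy is at most
$E_1=e^{2M}E_0$. Hence no maximizer with $E>E_1$ is stable, and Lemma~\ref{lem:convexS} concludes the
proof.
\end{proof}

\end{document}
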